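\documentclass[leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\bZ{\ensuremath{\mathbb{Z}}}
\newcommand\bC{\ensuremath{\mathbb{C}}}
\newcommand\bP{\ensuremath{\mathbb{P}}}
\newcommand\cL{\ensuremath{\mathcal{L}}}
\newcommand\cO{\ensuremath{\mathcal{O}}}
\DeclareMathOperator\Card{\sharp}
\DeclareMathOperator\Spec{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[A short proof of Boxall's bound]{A short proof of Boxall's bound on the number of torsion points of given order on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curves, Jacobians, Torsion points, Theta divisor}

\begin{document}

\begin{abstract}
Consider a curve of genus $g\geq 2$ in its jacobian, in any characteristic. Boxall has shown that it carries at most about $3N^2$ points of order dividing $N$, unless its image under multiplication by $N-g+1$ lies in the negative of the theta divisor. We prove this with the smaller bound $(N-g+1)^2$. The proof takes about a page and uses neither derivatives nor determinants: its only computation is the splitting of a truncated binomial series into linear factors. The same argument gives an unconditional bound, quadratic in $g$ and $N$, for curves with classical gap sequence.
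\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field $k$, whose characteristic $p\geq 0$ is arbitrary. A point $\infty\in X(k)$ is given, and $\xi\mapsto[\xi]-[\infty]$ identifies $X$ with a subvariety of its jacobian $J$. For $N\geq 1$, put $X[N]=\{\xi\in X(k)\mid N\xi=0\}$. The image of $X$ under multiplication by $m\in\bZ$ is written $m_*X$. For $0\leq r\leq g-1$, let $W_r$ be the image of the addition map $X^r\to J$ and let $W_r^-=-W_r$. Thus $\Theta=W_{g-1}$ is the theta divisor. Boxall proved the following in \cite[Theorem~1.2]{Bo22}, extending his work \cite{Bo23} on hyperelliptic curves.

\begin{theorem}[Boxall]\label{theo:boxall}
If $N\geq 2g-1$ and $(N-g+1)_*X\not\subseteq W_{g-1}^-$, then
\begin{equation*}
\Card{X[N]}\leq (3-\tfrac{1}{g})N^2+(8-\tfrac{1}{g})N+4g.
\end{equation*}
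\end{theorem}

Our purpose is to give a short proof of the next statement. It contains Theorem~\ref{theo:boxall}, since $(N-g+1)^2\leq N^2$ when $N\geq g$.

\begin{theorem}\label{theo:main}
For every $N\geq g$, \emph{either}
\begin{equation*}
(N-g+1)_*X\subseteq W_{g-1}^-
\end{equation*}
\emph{or}
\begin{equation*}
\Card{X[N]}\leq (N-g+1)^2.
\end{equation*}
\end{theorem}

The inclusion is a phenomenon of positive characteristic when $N\geq 2g-1$, and then requires $p\leq N$ (see \cite[Proposition~1.3]{Bo22}, and Neeman \cite{Ne84} for examples). So for $g=2$, $k=\bC$ and $N\geq 3$ we obtain $(N-1)^2$, to be compared with Pareschi's bound $\frac{3}{2}N^2$ \cite{Par21}.

The proof in \cite{Bo22} chooses a morphism $X\to\bP^1$ and forms the wronskian, with respect to Hasse-Schmidt derivatives, of a basis of $H^0(X,\cO_X(N[\infty]))$. The wronskian vanishes to order at least $g$ at the unramified points of $X[N]$, and most of the work consists in estimating its poles at the ramified points, tame or wild. We keep Boxall's idea of finding an effective divisor in which each point of $X[N]$ occurs $g$ times, but we take the divisor that the hypothesis hands us, namely the pull-back of $\Theta$ by $\zeta\mapsto(g-1-N)\zeta$. Its degree is $g(N-g+1)^2$ (\S~\ref{sec:degree}). The multiplicity $g$ comes from the fact that $(1-T)^{g-1-N}$ is congruent modulo $T^g$ to a product of $g-1$ factors $1-\lambda T$ (\S~\ref{sec:orders}). No point of $X$ and no characteristic needs separate treatment.

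Intersecting multiples of $X$ with a theta divisor is not a new idea. The bounds $g(N\pm1)^2$ of \cite[Proposition~1.1]{Bo23} are obtained in this way, following Coleman, Kaskel and Ribet \cite{CoKaRi99}. For hyperelliptic curves, the pull-backs of $\Theta$ are described by Cantor's division polynomials \cite{Ca94}, as is pointed out in the Introduction to \cite{Bo23}. The use of factors $1-t/z$ to represent points of $X$ near a given point is familiar from soliton theory; see Segal and Wilson \cite{SeWi85}, and Anderson \cite{An94} for an application of that theory to torsion points. Our contribution is to read off the multiplicity from these factors.

The method also applies to the smaller varieties $W_r$:

\begin{prop}\label{prop:general}
Let $N\geq 1$, let $0\leq r\leq g-1$ and let $m$ be an integer with $m\equiv r\pmod{N}$. If $m_*X\not\subseteq W_r$, then
\begin{equation*}
\Card{X[N]}\leq \frac{gm^2}{r+1}.
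\end{equation*}
\end{prop}

Boxall asks whether $\Card{X[N]}$ is always bounded by a quadratic polynomial in $g$ and $N$. Call $X$ \emph{classical} if $h^0(g[\zeta])=1$ for some $\zeta\in X(k)$. Every curve is classical when $p=0$ or $p>2g-2$ (see \cite[\S~1]{StoVol86}). Hyperelliptic curves are classical for all $p$, as one sees by taking $\zeta$ unramified in the double cover of $\bP^1$. By using both signs of $m$ in Proposition~\ref{prop:general}, we answer the question for classical curves. We do not settle it for the others.

\begin{cor}\label{cor:classical}
If $X$ is classical, then $\Card{X[N]}\leq \frac{1}{2}(2N+g)^2$ for all $N\geq 1$. If $g=2$, then $\Card{X[N]}\leq (N+1)^2$ for all $N\geq 1$.
\end{cor}

Theorem~\ref{theo:main}, Proposition~\ref{prop:general} and Corollary~\ref{cor:classical} are proved in that order in \S~\ref{sec:applex}, which ends with two examples. The proof of Theorem~\ref{theo:main} is complete at the end of subsection~\ref{sub:main}.

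For a fixed curve in characteristic zero, $\Card{X[N]}$ is bounded as $N$ varies, by Raynaud's theorem \cite{Ra83}. Bounds of the present kind are therefore mainly of interest when $N$ is not large compared with $g$, or when $X$ comes from a finite field. In the latter case $\Card{X[N]}$ can be at least $N^2$ for infinitely many $N$ (see \cite{Bo23}).

\begin{rem}
When $N\geq 2g-1$, the bound $(N-g+1)^2$ can also be extracted from the theory of St\"ohr and Voloch \cite[\S~1]{StoVol86}, by comparing the degree of the ramification divisor of the linear system $|N[\infty]|$ with its multiplicities. We have not seen this recorded, but it is the natural way to shorten \cite{Bo22}. It still needs Hasse-Schmidt derivatives, the behaviour of the wronskian under a change of parameter, the estimate for its valuations, and the translation of the hypothesis into its non-vanishing. None of these steps occurs below.
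\end{rem}

\section{The degree of the pull-back of $\Theta$}\label{sec:degree}

Let $S$ be a scheme of finite type over $k$. If $\eta\in X(S)$, we write $[\eta]$ for its graph, which is an effective Cartier divisor on $X\times S$. Points of $X(k)$ are regarded as constant elements of $X(S)$. The proof of Theorem~\ref{theo:main} quotes only the definition of $J$ and two textbook facts.

\begin{itemize}
\item[(A)] $J(S)$ is the group of line bundles on $X\times S$ of degree zero on the fibres over $S$, modulo those coming from $S$. The inclusion $X(S)\subseteq J(S)$ sends $\eta$ to the class of $[\eta]-[\infty]$. See \cite[\S\S~1--2]{Mi86}.
\item[(B)] $\Theta$ is a prime divisor on $J$, and the restriction of $\cO_J(\Theta)$ to $X$ has degree $g$. See \cite[\S~6]{Mi86}.
\item[(C)] If $\cL$ is a line bundle on an abelian variety, its pull-back under multiplication by $m$ is algebraically equivalent to $\cL^{\otimes m^2}$. See \cite[\S~8]{Mu70}.
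\end{itemize}

\begin{lemma}\label{lem:degree}
Let $m\in\bZ$ and $w\in J(k)$, and define $f:X\to J$ by $f(\zeta)=m\zeta+w$. If $f(X)\not\subseteq\Theta$, then $f^*\Theta$ is an effective divisor of degree $gm^2$.
\end{lemma}

\begin{proof}
The hypothesis ensures that $f^*\Theta$ is defined and effective. Translation preserves algebraic equivalence classes, and algebraically equivalent line bundles on $J$ have the same degree on $X$. Hence the degree is $gm^2$ by (B) and (C).
\end{proof}

\section{Orders of contact at torsion points}\label{sec:orders}

\begin{lemma}\label{lem:local}
Let $m\in\bZ$, let $r\geq 0$, and let $\xi\in X(k)$ satisfy $m\xi=r\xi$. Let $S$ be the divisor $(r+1)[\xi]$, viewed as a closed subscheme of $X$, and let $\eta\in X(S)$ be the inclusion. Then there exist $\eta_1,\dots,\eta_r\in X(S)$ such that
\begin{equation*}
m\eta=\eta_1+\cdots+\eta_r\quad\text{in }J(S).
\end{equation*}
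\end{lemma}

\begin{proof}
Let $z$ be a uniformizer at $\xi$ and $t$ its restriction to $S$, so that $S=\Spec R$ with $R=k[t]/(t^{r+1})$. For $\lambda\in k$, let $\xi_\lambda\in X(S)$ be the endomorphism $t\mapsto\lambda t$ of $S$ followed by $\eta$. Thus $\xi_0=\xi$ and $\xi_1=\eta$.

The scheme $X\times S$ has the same underlying space as $X$. The graph $[\xi_\lambda]$ is supported at $\xi$, where its ideal is generated by $z-\lambda t$. Indeed, $z-\lambda t$ vanishes on the graph and divides $z^{r+1}$, so the quotient of the local ring $\cO_{X,\xi}\otimes_kR$ by $z-\lambda t$ is already $R[z]/(z^{r+1},z-\lambda t)=R$. Therefore the Cartier divisor $[\xi_\lambda]-[\xi]$ is trivial away from $\xi$ and has local equation $1-\lambda t/z$ at $\xi$.

Truncate the power series $(1-T)^m\in k[[T]]$ after the term in $T^r$. The result is a polynomial of degree at most $r$ with constant term $1$. As $k$ is algebraically closed, there are $\lambda_1,\dots,\lambda_r\in k$, possibly zero, such that
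\begin{equation}\label{eq:split}
(1-T)^m\equiv\prod_{i=1}^r(1-\lambda_iT)\pmod{T^{r+1}}.
\end{equation}
Since $(t/z)^{r+1}=0$ in $k(X)\otimes_kR$, we may substitute $T=t/z$. This gives an equality of Cartier divisors on $X\times S$:
\begin{equation*}
m\big([\eta]-[\xi]\big)=\sum_{i=1}^r\big([\xi_{\lambda_i}]-[\xi]\big).
\end{equation*}
By (A), it follows that $m\eta-m\xi=\sum_i\xi_{\lambda_i}-r\xi$ in $J(S)$. Since $m\xi=r\xi$, we can take $\eta_i=\xi_{\lambda_i}$.
\end{proof}

\begin{rem}
When $k=\bC$, the congruence (\ref{eq:split}) says that $\sum_i\lambda_i^j=m$ for $1\leq j\leq r$. The Lemma then amounts to the identity $m\int_0^t\omega=\sum_i\int_0^{\lambda_it}\omega+O(t^{r+1})$ for holomorphic differentials $\omega$ written in the coordinate $z$.
\end{rem}

\section{Applications and examples}\label{sec:applex}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sub:main}
Put $m=g-1-N$ and define $f:X\to J$ by $f(\zeta)=m\zeta$. Suppose that $(N-g+1)_*X\not\subseteq W_{g-1}^-$. This says that $f(X)\not\subseteq\Theta$, so $f^*\Theta$ is an effective divisor of degree $gm^2$ by Lemma~\ref{lem:degree}.

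Let $\xi\in X[N]$. Then $m\xi=(g-1)\xi$. By Lemma~\ref{lem:local} with $r=g-1$, the restriction of $f$ to the subscheme $g[\xi]$ factors through the addition map $X^{g-1}\to J$. The addition map factors through the closed subscheme $\Theta$, because $X^{g-1}$ is reduced. Hence $g[\xi]$ is a subscheme of $f^{-1}(\Theta)$, that is, $g[\xi]\leq f^*\Theta$. As this holds for every $\xi\in X[N]$,
\begin{equation*}
g\Card{X[N]}\leq\deg f^*\Theta=g(N-g+1)^2.
\end{equation*}
This proves Theorem~\ref{theo:main}, and with it Theorem~\ref{theo:boxall}.\qed

\subsection{Other values of $r$ and $m$}
To pass from $\Theta$ to $W_r$, we only have to choose a suitable translation.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Choose $\zeta_0\in X(k)$ with $m\zeta_0\notin W_r$. Then $D=m[\zeta_0]+(r-m)[\infty]$ has degree $r$ and $h^0(D)=0$. If $K$ is a canonical divisor, the Riemann-Roch theorem gives $h^0(K-D)=g-1-r$. Subtracting points outside the base locus one at a time, we find an effective divisor $E$ of degree $g-1-r$ with $h^0(K-D-E)=0$. Since $D+E$ has degree $g-1$, also $h^0(D+E)=0$.

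Let $w\in J(k)$ be the sum of the $g-1-r$ points of $E$, and put $f(\zeta)=m\zeta+w$. We have just seen that $f(\zeta_0)\notin\Theta$, so $f^*\Theta$ is effective of degree $gm^2$. If $\xi\in X[N]$, then $m\xi=r\xi$, and Lemma~\ref{lem:local} shows that the restriction of $f$ to $(r+1)[\xi]$ has the form $\eta_1+\cdots+\eta_r+w$. This factors through the addition map $X^{g-1}\to J$, so $(r+1)[\xi]\leq f^*\Theta$ as before. Therefore $(r+1)\Card{X[N]}\leq gm^2$.
\end{proof}

\begin{rem}
Let $n=h^0(N[\infty])$, so that $0\leq N-n\leq g-1$, and take $r=N-n$, $m=-n$. We find that $\Card{X[N]}\leq gn^2/(N-n+1)$ unless $n_*X\subseteq W_{N-n}^-$. This contains \cite[Proposition~7.4]{Bo22}, which is Boxall's extension of Theorem~\ref{theo:boxall} to all $N\geq 2$.
\end{rem}

\subsection{Classical curves}
On a classical curve, the hypothesis of Proposition~\ref{prop:general} holds for at least one of two explicit pairs $(r,m)$.

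\begin{proof}[Proof of Corollary~\ref{cor:classical}]
By semicontinuity, $h^0(g[\zeta])=1$ for all but finitely many $\zeta\in X(k)$. Since $X[N]$ is finite, we can choose such a $\zeta$ with $N\zeta\neq 0$. Put $a=\lfloor g/2\rfloor$ and $b=g-a$; both lie between $1$ and $g-1$. Suppose that
\begin{equation*}
(a+N)\zeta=\alpha_1+\cdots+\alpha_a\quad\text{and}\quad(b-N)\zeta=\beta_1+\cdots+\beta_b
\end{equation*}
with $\alpha_i,\beta_j\in X(k)$. Adding, we see that $\sum_i[\alpha_i]+\sum_j[\beta_j]$ is linearly equivalent to $g[\zeta]$, and hence equal to it. Then every $\alpha_i$ equals $\zeta$, so $N\zeta=0$, a contradiction.

Thus Proposition~\ref{prop:general} applies with $(r,m)=(a,a+N)$ or with $(r,m)=(b,b-N)$. In both cases $r+1>g/2$ and $|m|\leq N+g/2$, whence $\Card{X[N]}\leq 2(N+g/2)^2$. If $g=2$, then $X$ is hyperelliptic and so classical. In that case $r=1$, and the Proposition gives $\Card{X[N]}\leq m^2\leq(N+1)^2$.
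\end{proof}

\subsection{Two examples}

\subsubsection{A case of equality}
Suppose $p\neq 3$ and $c\in k-\{0,1\}$, and let $X$ be the smooth projective model of $y^3=x(x-1)(x-c)^2$. The map $x:X\to\bP^1$ is totally and tamely ramified above $0$, $1$, $c$ and infinity, and unramified elsewhere, so $g=2$. Take the pole of $x$ as base point. Then the four ramification points lie in $X[3]$. The divisors in $|3[\infty]|$ are the fibres of $x$, so $2\zeta\notin W_1^-$ whenever $\zeta$ is unramified. Theorem~\ref{theo:main} therefore gives $\Card{X[3]}\leq 4$, and this bound is attained.

\subsubsection{The curve $y^2+y=x^5$ in characteristic $2$}
Here $g=2$ and, with the point at infinity as base point, $\Card{X[5]}=33$ (see the Introduction to \cite{Bo23}). This exceeds $(N-g+1)^2=16$, so the first possibility in Theorem~\ref{theo:main} cannot be omitted. Corollary~\ref{cor:classical} still applies and gives the bound $36$.

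\end{document}
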